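# Envelopes of holomorphy of adapted complexifications of simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halverscheid and Iannuzzi attached to each noncompact semisimple Lie group $G$ a family $\Omega_m$, $m\in\mathbb R$, of maximal adapted complexifications, and studied their complex geometry for $G=SL_2(\mathbb R)$. We treat linear simple groups of arbitrary rank. We show that $\Omega_m$ is holomorphically convex only for $m=0$. We determine its envelope of holomorphy in every case except $\mathfrak f_{4(-20)}$ with $m>0$. In the Riemannian range $m>0$ a new phenomenon appears: for $\mathfrak{so}(n,1)$, $n\ge3$, and $\mathfrak{sp}(p,q)$ the envelope is not $G^{\mathbb C}$ but the preimage of the crown domain.

## 1. Introduction

Let $G$ be a connected noncompact Lie group with simple Lie algebra $\mathfrak g$, embedded in its universal complexification $G^{\mathbb C}$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, with involution $\theta$ and maximal compact subgroup $K$. Write $\langle\ ,\ \rangle$ for *minus* the Killing form, extended complex bilinearly. Consider the left-invariant metrics
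$$\nu_m(X,Y)=m\langle X_{\mathfrak k},Y_{\mathfrak k}\rangle-\langle X_{\mathfrak p},Y_{\mathfrak p}\rangle ,$$
which are Riemannian for $m>0$. For $m=0$ one uses the limit of the Levi-Civita connections. The polar map $P=P_m:TG=G\times\mathfrak g\to G^{\mathbb C}$ is
$$P(g,X)=g\,e^{iA}e^{iB},\qquad A=-mX_{\mathfrak k}+X_{\mathfrak p},\quad B=(1+m)X_{\mathfrak k}.$$

By [HI, Prop. 3.1], the maximal domain $\Omega_m$ of the adapted complex structure is the component of $\{\det DP\ne0\}$ containing $G\times\{0\}$. We write $\Omega_m=G\times O_m$. The map $P$ makes $\Omega_m$ a $G\times K$-equivariant Riemann domain over $G^{\mathbb C}$.

Its envelope of holomorphy is a connected Stein equivariant Riemann domain $\pi:\widehat\Omega_m\to G^{\mathbb C}$. It comes with a map $j:\Omega_m\to\widehat\Omega_m$ such that $\pi j=P$ and $j^*$ is bijective on holomorphic functions [Ro].

Let $\omega$ be the set of $Y\in\mathfrak p$ for which $\operatorname{ad}Y$ has spectrum in $(-\pi/2,\pi/2)$, and put
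$$\widetilde\Xi=G\exp(i\omega)K^{\mathbb C}.$$
This is the preimage of the crown domain $\Xi\subset G^{\mathbb C}/K^{\mathbb C}$. The natural map $G\times_K\omega\to\Xi$ is a diffeomorphism [AG], and $\Xi$ is Stein [BHH]. Hence $\widetilde\Xi$ is a proper Stein subdomain of $G^{\mathbb C}$, and
$$G\times\omega\times\mathfrak k\to\widetilde\Xi,\qquad (g,Y,T)\mapsto ge^{iY}e^{iT}\tag{1}$$
is a diffeomorphism.

### Previous results

For $G=SL_2(\mathbb R)$, Theorems 7.2 and 8.4 of [HI] state that $\Omega_m$ is not holomorphically convex, that $\widehat\Omega_m=G^{\mathbb C}$, and that $P$ is injective on $\Omega_m$ exactly for $m\le0$. The proof uses an explicit two-dimensional orbit space and the rank-one univalence and classification theorems of Geatti and Iannuzzi [GI1].

In higher rank, envelopes are known for invariant subdomains of the crown and, in the Hermitian case, of a certain larger Stein domain [GI2]. The bi-invariant case $m=-1$ was studied by Fels, Bremigan and Szőke (see the references in [HI]), and I claim no priority for that value. Recent work on left-invariant connections, such as [Fo], concerns the global existence of adapted polarizations. I know of no earlier determination of the envelopes of the family $\Omega_m$ beyond $SL_2(\mathbb R)$.

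### New results

**Theorem.** *Let $G$ be as above, of any rank.*

1. *If $m<0$, then $\widehat\Omega_m=G^{\mathbb C}$.*
2. *If $m=0$, then $P$ maps $\Omega_0$ biholomorphically onto $\widetilde\Xi$.*
3. *Let $m>0$.*
   - *(a) If $\mathfrak g\cong\mathfrak{so}(n,1)$ with $n\ge3$, or $\mathfrak g\cong\mathfrak{sp}(p,q)$, then $P(\Omega_m)\subset\widetilde\Xi$ and $\widehat\Omega_m=\widetilde\Xi$.*
   - *(b) If $\mathfrak g$ is none of these and is not $\mathfrak f_{4(-20)}$, then $\widehat\Omega_m=G^{\mathbb C}$.*
   - *(c) If $\mathfrak g\cong\mathfrak f_{4(-20)}$, then $\widehat\Omega_m$ contains $\widetilde\Xi$ as an open subset.*
4. *In all cases, $\Omega_m$ is holomorphically convex if and only if $m=0$.*

I do not determine the envelope in case 3(c).

Part 2 is easy, but it corrects [HI, Thm. 8.4] (arXiv version), which includes $m=0$ among the non-convex cases. The proof there uses that the point $\frac\pi4H$ lies in the domain. For $m=0$ it is a boundary point.

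In Section 7 we also extend the non-separability statement of [HI] to all groups whose highest restricted root has multiplicity one. These include all split and all Hermitian groups.

The proof has three main steps. Section 3 shows that $\widehat\Omega_m=G^{\mathbb C}$ as soon as $P(\Omega_m)K^{\mathbb C}$ contains one particular unipotent element. Sections 4 and 5 reach that element for $m>0$ by an asymptotic analysis of $O_m$ far out along $\mathfrak k$. Section 6 gives an obstruction to leaving the crown in case 3(a).

**Notation.** Bars, $\operatorname{Re}$ and $\operatorname{Im}$ on $\mathfrak g^{\mathbb C}$ refer to the real form $\mathfrak g$. The projection onto $\mathfrak k^{\mathbb C}$ is $\operatorname{pr}$. Norms come from the Hermitian product $\langle x,\theta\bar y\rangle$. We fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and denote the highest restricted root by $\gamma$. We put $y_0=j(e,0)$ and $\mathcal U=P(\Omega_m)K^{\mathbb C}$. The set $\mathcal U$ is open and $G\times K^{\mathbb C}$-invariant.

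## 2. The differential of the polar map

Put $a=\operatorname{ad}A$ and $b=\operatorname{ad}B$. At $(e,X)$ the right-trivialized differential of $P$ is
$$(\xi,Y)\mapsto \xi+\frac{e^{ia}-1}{a}(Y_{\mathfrak p}-mY_{\mathfrak k})+(1+m)\,e^{ia}\,\frac{e^{ib}-1}{b}\,Y_{\mathfrak k}.$$
Taking imaginary parts, we see that it is invertible exactly when the following endomorphism of $\mathfrak g$ is:
$$J_X(Y)=\frac{\sin a}{a}(Y_{\mathfrak p}-mY_{\mathfrak k})+(1+m)\Big(\cos a\,\frac{\sin b}{b}+\sin a\,\frac{\cos b-1}{b}\Big)Y_{\mathfrak k}.$$
The operator $b$ has imaginary spectrum, so $\sin b/b$ is invertible. We record four cases.

**$X\in\mathfrak k$.** Here $P(g,X)=ge^{iX}$. The operator $J_X$ equals $\sin a/a$ on $\mathfrak p$ and $\sin(\operatorname{ad}X)/\operatorname{ad}X$ on $\mathfrak k$. Hence $\mathfrak k\subset O_m$.

**$X\in\mathfrak p$.** Here
$$J_X|_{\mathfrak p}=\frac{\sin a}a,\qquad J_X|_{\mathfrak k}=(1+m)\cos a-m\,\frac{\sin a}{a}.\tag{2}$$

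**$m=0$.** Here $a=\operatorname{ad}X_{\mathfrak p}$, and $J_X$ is block triangular, with diagonal blocks $\sin a/a$ on $\mathfrak p$ and $\cos a\,(\sin b/b)$ on $\mathfrak k$. Thus $O_0=\mathfrak k+\omega$ and $P_0$ is the map (1). This proves part 2.

**$m>0$ and $\sin a/a$ invertible.** Put $\kappa=m/(1+m)\in(0,1)$ and define operators on $\mathfrak k$ by
$$a_0=\operatorname{ad}A_{\mathfrak k},\quad |a_0|=\sqrt{-a_0^2},\quad R=\operatorname{pr}\circ\, a\cot a,\quad Q=R-a_0\cot(a_0/\kappa).$$
The last three are symmetric. The operator $(a/\sin a)J_X$ is the identity on $\mathfrak p$. Since $a_0=-\kappa b$ on $\mathfrak k$, its $\mathfrak k$-block is
$$(1+m)R\,\frac{\sin b}b-m\cos b=(1+m)\,Q\,\frac{\sin b}{b}.$$
So *$J_X$ is invertible if and only if $Q$ is.* At $X=0$ we have $Q=1-\kappa>0$. On the $\lambda$-eigenspace of $|a_0|$, the operator $a_0\cot(a_0/\kappa)$ equals $\lambda\coth(\lambda/\kappa)>\lambda$.

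Finally, for $\eta=\eta_1+i\eta_2\in\mathfrak k^{\mathbb C}$, expanding $e^{ia}$ gives
$$R\eta_2+a_0\eta_1=\operatorname{pr}\frac a{\sin a}\operatorname{Im}(e^{ia}\eta).\tag{3}$$

## 3. A criterion for the envelope to be $G^{\mathbb C}$

By a *triple* we mean a nonzero $\mathfrak{sl}_2$-triple $(E,H,F)$ in $\mathfrak g$ with $F=-\theta E$. Let $\mathfrak s$ be its span and put
$$Z_0=i(E-F)\in i\mathfrak k,\qquad Y_\pm=\tfrac12\big(H\mp i(E+F)\big)\in\mathfrak p^{\mathbb C},\qquad p_0=\exp Y_+ .$$
There is a homomorphism $SL_2(\mathbb C)\to G^{\mathbb C}$ whose differential sends $\operatorname{diag}(1,-1),e_{12},e_{21}$ to $Z_0,Y_+,Y_-$. It maps $SU(1,1)$ into $G$, and we suppress it from the notation. A *highest-root triple* has $E\in\mathfrak g_\gamma$ and $H=\gamma^\vee\in\mathfrak a$. For such a triple, $\operatorname{ad}H$ has spectrum in $[-2,2]$ and its $2$-eigenspace is $\mathfrak g_\gamma$.

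**Proposition 1.** *If $p_0\in\mathcal U$ for some triple, then $\widehat\Omega_m=G^{\mathbb C}$.*

The idea that such boundary points force complex lines into invariant Stein domains appears in [FH, §4.4]; see also [GI1]. Unipotent coordinates on the crown appear in [KO]. The proof below works for Riemann domains in any rank.

*Proof.* Each $X\in\mathfrak g^{\mathbb C}$, viewed as a left-invariant vector field, lifts to $\widehat\Omega_m$. Denote its local flow by $y\cdot\exp(zX)$. This flow commutes with $G$. Let $\delta(y,X)\in(0,\infty]$ be the radius of the largest disc about $z=0$ on which it is defined.

The function $-\log\delta(\cdot,X)$ is plurisubharmonic or identically $-\infty$. Indeed,
$$\{(y,z,y'):\pi(y')=\pi(y)\exp zX\}$$
is a Stein Riemann domain over $\widehat\Omega_m\times\mathbb C$, and $\delta(y,X)$ is the boundary distance of $(y,0,y)$ in the $z$-direction. So the classical Hartogs–Oka theorem applies over coordinate balls.

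This function is $G$-invariant. The $G$-orbits are maximal totally real, hence not pluripolar. Therefore, if $\delta(y,X)=\infty$ for one $y$, then $X$ is complete.

By Palais' theorem [Pa], a finite-dimensional Lie algebra generated by complete vector fields consists of complete fields, and it integrates to an action of the simply connected group. So the complete $X$ form a complex subalgebra $\mathfrak c\subset\mathfrak g^{\mathbb C}$. For $T\in\mathfrak k$, the curve $s+it\mapsto j(\exp sT,tT)$ is an entire integral curve. Thus $\mathfrak k^{\mathbb C}\subset\mathfrak c$, and hence $\mathcal U\subset\pi(\widehat\Omega_m)$.

Choose $y$ over $p_0$. For $\operatorname{Re}w>-\frac12$ put $\rho=\sqrt{1+2\operatorname{Re}w}$. Matrix multiplication gives
$$p_0\exp(wY_-)=g_w\,p_0\exp\big((\log\rho) Z_0\big),\qquad g_w=\frac1\rho\begin{pmatrix}1+w&\bar w\\ w&1+\bar w\end{pmatrix}\in SU(1,1).$$
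Hence $y(w)=g_w\,y\cdot\exp((\log\rho)Z_0)$ is a continuous lift of a holomorphic curve, and so is holomorphic. Since $[Z_0,Y_+]=2Y_+$,
$$-\log\delta(y(w),Y_+)=-\log\delta(y,Y_+)+\log(1+2\operatorname{Re}w).$$
The last term is strictly superharmonic. This forces $\delta(y,Y_+)=\infty$, so $Y_+\in\mathfrak c$.

Since $P(g,-X)=\overline{P(g,X)}$, we also have $\exp Y_-\in\mathcal U$. The same argument for the triple $(-E,H,-F)$ gives $Y_-\in\mathfrak c$. So $\mathfrak c$ contains $\mathfrak k$ and $H$. As $\mathfrak p$ is an irreducible $\mathfrak k$-module, $\mathfrak c=\mathfrak g^{\mathbb C}$.

The universal cover of $G^{\mathbb C}$ therefore acts transitively on $\widehat\Omega_m$, and $\pi$ is a covering. The inclusion of $G$ lifts to this covering group through $j$. The universal property of $G^{\mathbb C}$ now gives a section of $\pi$, so $\pi$ is an isomorphism. ∎

**Proof of part 1.** Let $m<0$ and take a highest-root triple. For $|t|\le\pi/2$,
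$$(1+m)\cos t-m\frac{\sin t}t=\cos t+|m|\Big(\frac{\sin t}{t}-\cos t\Big)>0 .$$
By (2), $\frac\pi4H\in O_m$, so $e^{i\pi H/4}\in\mathcal U$.

Identify $SL_2(\mathbb C)/\exp(\mathbb CZ_0)$ with the set of pairs of distinct points of $\mathbb P^1$, with base point $(0,\infty)$. Then $e^{i\pi H/4}$ corresponds to $(i,-i)$ and $p_0$ corresponds to $(1,\infty)$. The $SU(1,1)$-orbit of $(1,\infty)$ is $\{|z|=1<|w|\}$, and its closure contains $(i,-i)$. Since $\mathcal U$ is open and invariant, $p_0\in\mathcal U$. Apply Proposition 1. ∎

## 4. The domain at infinity

In Sections 4–6 we assume $m>0$.

Fix $0\ne Z\in i\mathfrak k$. Write $\mathfrak g^{\mathbb C}=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$ according to the sign of the eigenvalues of $\operatorname{ad}Z$. Write $\mathfrak k^{\mathbb C}=\mathfrak k^-\oplus\mathfrak k^0\oplus\mathfrak k^+$ likewise, and denote the components of a vector by $x_-,x_0,x_+$. Conjugation interchanges $\mathfrak n^+$ and $\mathfrak n^-$. Let $L,N^+,K^0,K^+$ be the corresponding connected groups. Let $D$ be the operator equal to $-\operatorname{ad}Z$ on $\mathfrak n^-$ and to $0$ on $\mathfrak l+\mathfrak n^+$.

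The group $N^+$ acts simply transitively on $Z+\mathfrak n^+$, and $K^+$ on $Z+\mathfrak k^+$. For $W\in\mathfrak p^{\mathbb C}\cap\mathfrak n^+$ define $n_W\in N^+$ by $\operatorname{Ad}(n_W^{-1})Z=Z+W$.

Let $\mathcal P$ be the set of pairs $(V,W)$, with $W$ as above and $V$ in a fixed small ball about $0$ in $\mathfrak p\cap\mathfrak l$. We require in particular that $\|\operatorname{ad}V\|\le\epsilon$, where $\epsilon\le1$ and $\epsilon\cot\epsilon>\kappa$. Put $h=h(V,W)=e^{iV}n_W$, and define a real quadratic form on $\mathfrak k^-$ by
$$q_{V,W}(\xi)=\operatorname{Re}\langle D\zeta,\bar\zeta-\zeta\rangle=2\langle\operatorname{Im}D\zeta,\operatorname{Im}\zeta\rangle,\qquad\zeta=\operatorname{Ad}(h)\xi .$$
The form $q_{0,0}(\xi)=\langle D\xi,\bar\xi\rangle$ is positive definite. Let $\mathcal P_+$ be the component of $(0,0)$ in the open subset of $\mathcal P$ where $q_{V,W}$ is positive definite.

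**Lemma 2.** *Near a point $h_1=h(V_1,W_1)$, every $p\in G^{\mathbb C}$ can be written as*
$$p=g\,h(V,W)\,k,\qquad g\in G,\quad k\in K^+K^0,$$
*where $(g,V,W,k)$ depends smoothly on $p$ and equals $(e,V_1,W_1,e)$ at $h_1$.*

*Proof.* Since $\mathfrak g+\mathfrak l+\mathfrak n^+=\mathfrak g^{\mathbb C}$, we can write $p=g'ln$ smoothly, with $(g',l,n)\in G\times L\times N^+$ near $(e,e^{iV_1},n_{W_1})$. As $V_1$ is small, $l=g''e^{iV}k_0$ with $g''\in G\cap L$ and $k_0\in \exp i(\mathfrak k\cap\mathfrak l)$.

Put $n'=k_0nk_0^{-1}$. There is a unique $k_+\in K^+$ with $\operatorname{pr}\operatorname{Ad}(n'^{-1})Z=\operatorname{Ad}(k_+^{-1})Z$. Then $n'k_+^{-1}$ has the form $n_W$, and $p=g'g''e^{iV}n_Wk_+k_0$. ∎

For $\tau>0$ define $A_\tau=A_\tau(V,W)\in\mathfrak g$ by
$$iA_\tau=\tau Z+iV+\tau(W_\tau-\overline{W_\tau}),\qquad W_\tau=e^{-\tau\operatorname{ad}Z}W .$$
Let $X_\tau=X_\tau(V,W)$ be the element of $\mathfrak g$ for which $A=A_\tau$.

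**Proposition 3.** *As $\tau\to\infty$:*

- *(i) $h_\tau:=e^{iA_\tau}e^{-\tau Z}$ converges to $h$, locally uniformly on $\mathcal P$;*
- *(ii) for each compact $C\subset\mathcal P_+$, we have $X_\tau(C)\subset O_m$ for all large $\tau$.*

*Consequently $h(\mathcal P_+)\subset\mathcal U$.*

*Proof.* (i) Work in a faithful representation. Put $Z_\tau=Z+iV/\tau$ and $W'=-e^{2\tau\operatorname{ad}Z}\overline W$. Then $h_\tau=e^{iV}\Phi(\tau)$, where $\Phi(s)=e^{-sZ_\tau}e^{s(Z_\tau+W+W')}$ solves
$$\Phi'=\big(e^{-s\operatorname{ad}Z_\tau}(W+W')\big)\Phi,\qquad\Phi(0)=1 .$$
On $[0,\tau]$ the term involving $W'$ is $O(e^{-c\tau})$ for some $c>0$. So the coefficient, cut off at $s=\tau$, converges in $L^1(0,\infty)$ to $e^{-s\operatorname{ad}Z}W$. The limiting equation has the solution
$$e^{-sZ}e^{s(Z+W)}=e^{-sZ}n_W^{-1}e^{sZ}n_W ,$$
which tends to $n_W$ as $s\to\infty$. Gronwall's inequality gives (i).

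(ii) Enlarge $C$ so that it is connected and contains $(0,0)$. Since $X_\tau(0,0)\in\mathfrak k\subset O_m$, it suffices to show that $Q$ is defined and positive definite on $X_\tau(C)$ for large $\tau$. All estimates below are uniform on $C$.

The operator $t=ia$ differs by $O(\tau e^{-c\tau})$ from $t^0=\tau\operatorname{ad}Z+i\operatorname{ad}V$. The operator $t^0$ is normal, with spectrum in $|\operatorname{Im}w|\le1$. So $\sin a/a$ is invertible. Moreover, Cauchy's formula on a rectangle in $|\operatorname{Im}w|\le2$ shows that $f(t)-f(t^0)\to0$ for each of the functions $f(w)=we^{-w}/\sinh w$, $\ w/\sinh w$, $\ w\coth w$. Thus
$$\frac1\tau\frac{a}{\sin a}e^{-ia}\to2D,\qquad \frac a{\sin a}=O(1),\qquad a\cot a|_{\mathfrak l}\to\operatorname{ad}V\cot\operatorname{ad}V|_{\mathfrak l}.\tag{4}$$

For $\xi\in\mathfrak k^-$ put $\eta=e^{-\tau\operatorname{ad}Z}\xi=\eta_1+i\eta_2$. Then $\zeta_\tau:=e^{ia}\eta=\operatorname{Ad}(h_\tau)\xi$ tends to $\zeta$. The map $\xi\mapsto\eta_2$ is a real isomorphism from $\mathfrak k^-$ onto the orthogonal complement of $\mathfrak k\cap\mathfrak l$ in $\mathfrak k$.

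Since $ia_0=\tau\operatorname{ad}Z$, we have $a_0\eta_1=-|a_0|\eta_2$. So (3) gives
$$\langle(R-|a_0|)\eta_2,Y\rangle=\Big\langle\operatorname{Im}\zeta_\tau,\frac a{\sin a}Y\Big\rangle\qquad(Y\in\mathfrak k).\tag{5}$$
Take $Y=\eta_2=\operatorname{Im}(e^{-ia}\zeta_\tau)$. By (4),
$$\tau^{-1}\langle(R-|a_0|)\eta_2,\eta_2\rangle\to q_{V,W}(\xi).$$
We may replace $R-|a_0|$ by $Q$ in this limit, because $\kappa<1$ implies $(\coth(\tau\lambda/\kappa)-1)e^{2\tau\lambda}\to0$ for every $\lambda>0$.

For $Y\in\mathfrak k\cap\mathfrak l$, (4) and (5) give $\langle Q\eta_2,Y\rangle=O(|\xi||Y|)$. Therefore the quadratic form of $Q$, evaluated at $\tau^{-1/2}\eta_2+Y$, converges to
$$q_{V,W}(\xi)+\langle(\operatorname{ad}V\cot\operatorname{ad}V-\kappa)Y,Y\rangle .$$
This is positive definite in $(\xi,Y)$, which proves (ii).

For the last claim, apply Lemma 2 near a point $h_1\in h(\mathcal P_+)$. On a small closed ball about $h_1$, the continuous maps $p\mapsto g\,h_\tau(V,W)\,k$ take values in $\mathcal U$ for large $\tau$ and converge uniformly to the identity. By Brouwer's theorem they eventually take the value $h_1$. ∎

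## 5. Proof of part 3(b)

### 5.1. The form along $\exp(rY_+)$

Take a triple for which $\operatorname{ad}H$ has spectrum in $[-2,2]$. Then $\mathfrak g^{\mathbb C}=M_1\oplus M_2\oplus M_3$, where $M_d$ is the sum of the irreducible $\mathfrak s^{\mathbb C}$-submodules of dimension $d$. These summands are mutually orthogonal and are stable under $\theta$ and conjugation.

Let $Z=Z_0+Z'$, where $Z'\in i\mathfrak k$ satisfies
$$\operatorname{ad}Z'|_{M_3}=0,\qquad\|\operatorname{ad}Z'|_{M_2}\|<1,\qquad\|\operatorname{ad}Z'\|\le1 .\tag{6}$$
We will take $Z'=0$ except for $\mathfrak{sp}(n,\mathbb C)$. For real $r$ we have $h(0,2rY_+)=\exp(rY_+)$. The form $q^r=q_{0,2rY_+}$ splits along the $M_d$.

On $\mathfrak k^-\cap M_1$ we have $\zeta=\xi$. On $\mathfrak k^-\cap M_2$ we have $\zeta-\xi\in\mathfrak p^{\mathbb C}\cap\mathfrak n^+$. In both cases $q^r(\xi)=\langle D\xi,\bar\xi\rangle$, which is positive definite.

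The space $\mathfrak k^-\cap M_3$ is the $(-2)$-eigenspace of $\operatorname{ad}Z$ in $\mathfrak k^{\mathbb C}$, and it is central in $\mathfrak k^-$. On it,
$$\zeta=\xi+r[Y_+,\xi]+r^2S\xi,\qquad q^r(\xi)=2\operatorname{Re}\langle\xi,\bar\xi-r^2S\xi\rangle,\qquad S=\tfrac12(\operatorname{ad}Y_+)^2 .$$
The $\mathfrak{sl}_2$ relations give $[Y_-,S\xi]=[Y_+,\xi]$ and $\frac12(\operatorname{ad}Y_-)^2S\xi=\xi$. Also $S$ is symmetric for $\langle\ ,\ \rangle$. Hence $\xi\mapsto\overline{S\xi}$ is an antilinear isometric involution. On its $\pm1$-eigenspaces, $q^r(\xi)=2(1\mp r^2)|\xi|^2$.

Let $\mathcal N$ be the $(+1)$-eigenspace. We have shown:

- $(0,2rY_+)\in\mathcal P_+$ for $0\le r<1$.
- $q^1$ is positive semidefinite with radical $\mathcal N$, and $\partial_rq^r|_{r=1}$ is negative definite on $\mathcal N$.
- For $\xi\in\mathcal N$, the vector $\operatorname{Ad}(p_0)\xi=\xi+[Y_+,\xi]+\bar\xi$ is real.

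If $\mathcal N=0$, then $p_0\in h(\mathcal P_+)\subset\mathcal U$. Otherwise we perturb $p_0$ inside $Gp_0K^{\mathbb C}$.

### 5.2. Removing the radical

**Lemma 4.** *Suppose there are $u_n\to e$ in $K^+$ and $\epsilon_n>0$ such that, uniformly for unit vectors $\chi\in\mathcal N$, the vector $\eta=\operatorname{Ad}(u_n)\chi$ satisfies*
$$\langle Z,\eta\rangle=0,\qquad\operatorname{Re}\langle D\eta,\eta\rangle\ge\epsilon_n,\qquad|\eta_+|^2=o(\epsilon_n).\tag{7}$$
*Then $p_0\in\mathcal U$.*

*Proof. Step 1: choosing the points.* For small $\xi\in\mathfrak k^-$ write $p_0\exp\xi=g\,h\,k$ by Lemma 2, and set
$$\mu(\xi)=\operatorname{Ad}(k^{-1})Z-Z\in\mathfrak k^+ .$$
Let $\chi\in\mathcal N$. Since $\chi$ is central in $\mathfrak k^-$, the vector $\operatorname{Ad}(hk)\chi=\operatorname{Ad}(g^{-1}p_0)\chi$ is real. Hence
$$\langle\mu(\xi),\chi\rangle=\langle Z+W,\operatorname{Ad}(k)\chi\rangle=\langle Z,\operatorname{Ad}(hk)\chi\rangle\in i\mathbb R .$$
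So $\mu$ maps into the annihilator $\mathcal N^\perp\subset\mathfrak k^+$ of $\mathcal N$ for the pairing $\operatorname{Re}\langle\ ,\ \rangle$.

We also have $Z+\mu(\xi)=\operatorname{pr}\operatorname{Ad}((p_0\exp\xi)^{-1}g)Z$. Let $\dot g\in\mathfrak g$ be the derivative of $g$ at $0$ in the direction $\xi$, and put $\zeta=\operatorname{Ad}(p_0)\xi$. Then $\dot g-\zeta\in\mathfrak l+\mathfrak n^+$, so $\dot g_+=\overline{\zeta_-}$. Therefore
$$\operatorname{Re}\langle d\mu_0(\xi),\xi\rangle=\operatorname{Re}\langle[\dot g-\zeta,Z],\zeta\rangle=-q^1(\xi).$$
It follows that $\ker d\mu_0\subset\mathcal N$. Counting dimensions, $\mu$ is a submersion at $0$ into $\mathcal N^\perp$.

By (7), $\operatorname{Ad}(u_n^{-1})Z-Z\in\mathcal N^\perp$. So this vector equals $\mu(\xi_n)$ for some $\xi_n\to0$. The corresponding factors satisfy
$$h_n=h(V_n,W_n)\in Gp_0K^{\mathbb C},\qquad (V_n,W_n)\to(0,2Y_+),\qquad k_n=k_n^0u_n,$$
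with $k_n^0\to e$ in $K^0$. From now on put $\eta=\operatorname{Ad}(k_n)\chi$. Then (7) still holds, and $\operatorname{Ad}(h_n)\eta$ is real.

*Step 2: positivity.* For $\xi,\xi'\in\mathfrak k^{\mathbb C}$, with images $\zeta,\zeta'$ under $\operatorname{Ad}(h_n)$, put
$$\beta(\xi,\xi')=\operatorname{Re}\langle D\zeta',\bar\zeta-\zeta\rangle .$$
Since $\operatorname{pr}\operatorname{Ad}(h_n^{-1})Z=Z$,
$$\beta(\xi,\xi')-\beta(\xi',\xi)=\operatorname{Re}\langle Z,[\zeta',\zeta]\rangle=\operatorname{Re}\langle[Z,\xi'],\xi\rangle .\tag{8}$$
So $\beta$ is symmetric on $\mathfrak k^-$, where it polarizes $q_n=q_{V_n,W_n}$.

We have $\beta(\eta,\cdot)=0$, because $\operatorname{Ad}(h_n)\eta$ is real. We have $\beta(\cdot,\eta_0+\eta_+)=0$, because $D$ kills $\mathfrak l+\mathfrak n^+$. Now (8) gives
$$\beta(\eta_-,\xi')=\operatorname{Re}\langle D\xi',\eta_+\rangle\qquad(\xi'\in\mathfrak k^-).$$

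Fix a complement $\mathcal N'$ of $\mathcal N$ in $\mathfrak k^-$. For large $n$, every vector of $\mathfrak k^-$ has the form $\eta_-+\xi'$ with $\chi\in\mathcal N$ and $\xi'\in\mathcal N'$. With a fixed $c>0$,
$$q_n(\eta_-+\xi')\ge\epsilon_n|\chi|^2-o(\sqrt{\epsilon_n})\,|\chi||\xi'|+c|\xi'|^2 .$$
Hence $q_n$ is positive definite for large $n$.

*Step 3: connectedness.* Near $(0,2Y_+)$, the form $q_{V,W}$ is positive definite exactly when its Schur complement on $\mathcal N$, relative to $\mathcal N'$, is. By §5.1, the derivative of this Schur complement in the direction $-Y_+$ is positive definite at $(0,2Y_+)$, and hence on a fixed neighbourhood.

So for a fixed small $s_0>0$, positivity persists along $(V_n,W_n-2sY_+)$, $0\le s\le s_0$. The endpoints tend to $(0,2(1-s_0)Y_+)$, which lies in the open set $\mathcal P_+$. Thus $(V_n,W_n)\in\mathcal P_+$ for large $n$. By Proposition 3, $h_n\in\mathcal U$, and therefore $p_0\in\mathcal U$. ∎

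### 5.3. The cases

Take a highest-root triple. By Proposition 1 it suffices to prove $p_0\in\mathcal U$.

By the tables in [He, Ch. X], the simple algebras with $\dim\mathfrak g_\gamma>1$ and restricted root system of type $C_r$ or $BC_r$ ($r\ge1$) are
$$\mathfrak{so}(n,1)\ (n\ge3),\qquad\mathfrak{sp}(p,q),\qquad\mathfrak f_{4(-20)},\qquad\mathfrak{sp}(n,\mathbb C)\ (n\ge2).$$
So the following three cases cover part 3(b).

**Case 1: $\dim\mathfrak g_\gamma=1$.** Then $M_3=\mathfrak s^{\mathbb C}$, so $\mathcal N=0$ and §5.1 applies.

**Case 2: the restricted root system is not of type $C_r$ or $BC_r$.** Then some long root makes an angle $2\pi/3$ with $\gamma$. By Serre's relations, a triple for that root and $\mathfrak s$ generate a $\theta$-stable subalgebra $\mathfrak{sl}_3(\mathbb R)$. In it $E=e_{12}$, $F=e_{21}$, and the diagonal matrices lie in $\mathfrak a$.

Take $Z=Z_0$. Choose $0\ne U\in\mathfrak{so}(3,\mathbb C)\subset\mathfrak k^{\mathbb C}$ with $[Z,U]=U$. We claim that there is a constant $c\neq0$ with
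$$(\operatorname{ad}U)^4\chi=c\,\bar\chi\qquad(\chi\in\mathcal N).\tag{9}$$

A nonzero $\chi\in\mathcal N$ is a lowest weight vector of a $5$-dimensional $\mathfrak{so}(3,\mathbb C)$-module, and also of a $3$-dimensional $\mathfrak s^{\mathbb C}$-module. The elements $w=\operatorname{diag}(1,-1,-1)\in SO(3)$ and $w'=\operatorname{diag}(i,-i,1)\in SL_2(\mathbb C)$ both send $Z$ to $-Z$. So $\operatorname{Ad}(w)\chi$ is a fixed nonzero multiple of $(\operatorname{ad}U)^4\chi$, and $\operatorname{Ad}(w')\chi$ is a fixed nonzero multiple of $S\chi=\bar\chi$.

Now $w=w'\exp(-\frac{i\pi}2H')$ with $H'=\operatorname{diag}(1,1,-2)\in\mathfrak a$. This $H'$ commutes with $\mathfrak s$ and with $\mathfrak g_\gamma$, which generates $M_3$. Hence $\operatorname{Ad}(w)\chi=\operatorname{Ad}(w')\chi$, and (9) follows.

For small $\rho\in\mathbb C$ put $\eta=e^{\rho\operatorname{ad}U}\chi$. Then $\langle Z,\eta\rangle=\langle Z+\rho U,\chi\rangle=0$ and $|\eta_+|^2=O(|\rho|^6)$. By (9),
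$$\langle D\eta,\eta\rangle=\rho^4\Big(\frac2{24}-\frac16\Big)\langle\chi,(\operatorname{ad}U)^4\chi\rangle=-\frac{c\rho^4}{12}|\chi|^2 .$$
Let $\rho\to0$ along a ray on which $-c\rho^4>0$. Then (7) holds and Lemma 4 applies.

**Case 3: $\mathfrak g=\mathfrak{sp}(n,\mathbb C)$, $n\ge2$.** Here $\mathfrak k^{\mathbb C}\cong\operatorname{Sym}^2\mathbb C^{2n}$, and $\mathfrak p^{\mathbb C}\cong\mathfrak k^{\mathbb C}$ as $\mathfrak k^{\mathbb C}$-modules. If $\sigma$ is the symplectic form, then $\langle v^2,v'^2\rangle$ is a fixed nonzero multiple of $\sigma(v,v')^2$.

Let $Z_0'$ come from a triple for a long root orthogonal to $\gamma$, and take $Z'=\frac12Z_0'$. In a suitable symplectic basis $f_{\pm1},\dots,f_{\pm n}$,
$$Z_0f_{\pm1}=\pm f_{\pm1},\qquad Z'f_{\pm2}=\pm\tfrac12f_{\pm2},$$
and each of these two operators kills the other basis vectors. So (6) holds, and $\mathcal N$ is a real line in $\mathbb Cf_{-1}^2$.

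The Heisenberg subgroup of $K^+$ defined by $Z_0$ acts simply transitively on the vectors with $f_{-1}$-coordinate $1$. So there are $u_\rho\in K^+$, tending to $e$ as $\rho\to0$, that send $f_{-1}$ to
$$v=f_{-1}+\rho f_{-2}+\rho^2f_2-\tfrac12\rho^3f_1 .$$
Then $\eta=\operatorname{Ad}(u_\rho)\chi$ is a fixed multiple of $v^2$, so $|\eta_+|^2=O(|\rho|^8)$. Also
$$\sigma(e^{sZ}v,v)=\rho^3\big(2\sinh(s/2)-\sinh s\big).$$
The derivative at $s=0$ vanishes, so $\langle Z,\eta\rangle=0$.

Next, $\langle e^{s\operatorname{ad}Z}\eta,\eta\rangle=c\rho^6(2\sinh(s/2)-\sinh s)^2$ with $c\ne0$. In this square the coefficients of $e^{2s},e^{3s/2},e^s,e^{s/2}$ are $\frac14,-1,1,1$. Hence
$$\langle D\eta,\eta\rangle=c\rho^6\big(\tfrac12-\tfrac32+1+\tfrac12\big)=\tfrac12c\rho^6 .$$
Let $\rho\to0$ along a ray on which $c\rho^6>0$, and apply Lemma 4. This completes the proof of part 3(b). ∎

## 6. Confinement to the crown

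**Lemma 5.** *Suppose that $Q$ is defined and positive definite at $X$. If $\eta\in\mathfrak k^{\mathbb C}$ is nonzero and nilpotent and $e^{ia}\eta$ is real, then $\operatorname{Re}\langle|a_0|\eta,\eta\rangle>0$.*

*Proof.* Write $\eta=\eta_1+i\eta_2$. Since $\mathfrak k$ contains no nonzero nilpotent element, $\eta_2\ne0$. By Section 2, $R>|a_0|$. By (3),
$$\langle|a_0|\eta_2,\eta_2\rangle<\langle R\eta_2,\eta_2\rangle=-\langle a_0\eta_1,\eta_2\rangle\le\tfrac12\big(\langle|a_0|\eta_1,\eta_1\rangle+\langle|a_0|\eta_2,\eta_2\rangle\big).$$
So $\langle|a_0|\eta_1,\eta_1\rangle>\langle|a_0|\eta_2,\eta_2\rangle$, which is the claim. ∎

**Proposition 6.** *For $\mathfrak g=\mathfrak{sp}(p,q)$ or $\mathfrak{so}(n,1)$ with $n\ge3$, we have $P(\Omega_m)\subset\widetilde\Xi$.*

*Proof.* Suppose not. Then there is a path $X(s)$, $0\le s\le1$, in $O_m$ starting at $0$, with $e^{iA(s)}\in\widetilde\Xi$ for $s<1$ and $e^{iA(1)}\in\partial\widetilde\Xi$.

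In each case we first check that the eigenvalues of $a$ have real parts in $[-\pi/2,\pi/2]$ along the path. Then $Q$ is defined and invertible along the path, so it is positive definite at and near $X(1)$. We then contradict Lemma 5. We use the standard models of these two crowns; see [BHH].

**The case $\mathfrak{sp}(p,q)$.** The algebra $\mathfrak g$ acts on $\mathbb C^{2p+2q}=V_+\oplus V_-$. It preserves a symplectic form $\sigma$, a quaternionic structure $\mathbf j$, and the Hermitian form $\varphi(v,w)=\sigma(v,\mathbf jw)$. The form $\varphi$ is positive on $V_+$ and negative on $V_-$, and $\mathfrak k^{\mathbb C}=\mathfrak{sp}(V_+)\oplus\mathfrak{sp}(V_-)$.

The crown is the symmetric domain of $SU(2p,2q)$: we have $g\in\widetilde\Xi$ exactly when $\varphi$ is positive definite on $gV_+$. The $\varphi$-orthogonal space of $gV_+$ is $\mathbf jgV_-$. So for $g\in\widetilde\Xi$ the form $\varphi$ is negative definite on $gV_-$.

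If $e^{iA}\in\widetilde\Xi$ and $0\ne v=v_++v_-$, then
$$\operatorname{Re}\varphi(e^{2iA}v,v_+-v_-)=\varphi(e^{iA}v_+,e^{iA}v_+)-\varphi(e^{iA}v_-,e^{iA}v_-)>0 .$$
Hence the spectrum of $e^{2iA}$ lies in the open right half-plane. By continuity, the eigenvalues of $A(s)$ have real parts in $[-\pi/4,\pi/4]$. This gives the required bound for $a$.

At $s=1$ the form $\varphi$ is degenerate on $e^{iA}V_+$. So there is $0\ne v\in e^{iA}V_+$ with $\mathbf jv\in e^{iA}V_-$. Identify $\mathfrak g^{\mathbb C}$ with the symmetric square, so that $\overline{v^2}=(\mathbf jv)^2$. Put
$$\eta'=e^{-ia}v^2\in\mathfrak{sp}(V_+),\qquad\eta''=e^{-ia}(\mathbf jv)^2\in\mathfrak{sp}(V_-).$$
For each $z\in\mathbb C^*$, Lemma 5 applies to $\eta=z\eta'+\bar z\eta''$. But $|a_0|$ preserves the two orthogonal ideals of $\mathfrak k^{\mathbb C}$, so
$$\langle|a_0|\eta,\eta\rangle=z^2\langle|a_0|\eta',\eta'\rangle+\bar z^2\langle|a_0|\eta'',\eta''\rangle .$$
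This takes opposite values at $z=1$ and $z=i$, a contradiction.

**The case $\mathfrak{so}(n,1)$.** Denote the complex bilinear Lorentz form on $\mathbb C^{n+1}$ by a dot. Let $e_0$ be $K$-fixed with $e_0\cdot e_0=-1$. Identify $\mathfrak g^{\mathbb C}$ with $\Lambda^2\mathbb C^{n+1}$ and $\mathfrak k^{\mathbb C}$ with $\Lambda^2e_0^\perp$. Then $G^{\mathbb C}/K^{\mathbb C}$ is the quadric $\{z\cdot z=-1\}$. Writing $z=x+iy$, the crown is the component of $\{x\cdot x<0\}$ containing $e_0$. We take $z=e^{iA}e_0$, so that $x=(\cos A)e_0$.

The eigenvalues of $A$ are imaginary, except possibly for one real pair $\pm t$. If $t=\pi/2$, then $\cos A$ kills an invariant Lorentz plane, so $x$ lies in its Euclidean orthogonal complement. This cannot happen for $s<1$. Hence $t\le\pi/2$ along the path, which gives the bound for $a$.

At $s=1$ we have $x\cdot x=x\cdot y=0$ and $y\cdot y=1$. We may assume $x\ne0$. Otherwise, move $z=iy$ to $x'+iy$ with $x'\perp y$ a small nonzero null vector, and use that $P$ is open and $G$-equivariant.

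Put $v=e^{-iA}x$. This is a nonzero null vector in $e_0^\perp$. There are two subcases.

*Suppose $v$ is an eigenvector of $A_{\mathfrak k}$.* Since $n\ge3$, there is a real $w$ orthogonal to $x$ and $y$ with $x\wedge w\ne0$. Put $w'=e^{-iA}w\in e_0^\perp$. Lemma 5 applies to $\eta=v\wedge w'$. But $|a_0|\eta=v\wedge w''$ for some $w''$, and $v\cdot v=v\cdot w'=0$. So $\langle|a_0|\eta,\eta\rangle=0$, a contradiction.

*Suppose $\eta=v\wedge A_{\mathfrak k}v\ne0$.* This element is nilpotent, because $v\cdot v=v\cdot A_{\mathfrak k}v=0$. From $A_{\mathfrak k}v=Av+(Av\cdot e_0)e_0$ we get
$$e^{ia}\eta=x\wedge\big(Ax-(Ax\cdot y)y\big),$$
which is real. So Lemma 5 applies.

Decompose $v=\sum v_\lambda$ into eigenvectors of $iA_{\mathfrak k}$, and put $c_\lambda=v_\lambda\cdot v_{-\lambda}$. Then $c_\lambda=c_{-\lambda}$ and $\sum c_\lambda=0$. We claim that the $c_\lambda$ are real. For large real $r$ put $T=(r-A)^{-1}$. On $e_0^\perp$ the operator $A_{\mathfrak k}$ is the compression of $A$, so
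$$\sum_\lambda\frac{r\,c_\lambda}{r^2+\lambda^2}=(r-A_{\mathfrak k})^{-1}v\cdot v=Tv\cdot v-\frac{(Tv\cdot e_0)(Te_0\cdot v)}{Te_0\cdot e_0}.$$
Here $Tv\cdot v=Tx\cdot x$ is real. The two factors in the numerator are $\big(Te^{\mp iA}(\cos A)e_0\big)\cdot e_0$, which are complex conjugates. So the left side is real for all large $r$, and the claim follows.

Up to a positive constant, $\langle|a_0|\eta,\eta\rangle$ equals
$$\sum_{\lambda,\mu}|\lambda+\mu|(\lambda-\mu)^2c_\lambda c_\mu .$$
We may average the kernel over $\mu\mapsto-\mu$. With $\ell=\min(|\lambda|,|\mu|)$, it becomes
$$\max(|\lambda|,|\mu|)\,|\lambda^2-\mu^2|=|\lambda|^3+|\mu|^3-\ell^3-|\lambda||\mu|\,\ell .$$
The first two terms contribute nothing, because $\sum c_\lambda=0$. The kernel $\min(s,s')$ is positive semidefinite on $[0,\infty)$, and hence so are $\ell^3$ and $|\lambda||\mu|\ell$. As the $c_\lambda$ are real, $\langle|a_0|\eta,\eta\rangle\le0$. This contradicts Lemma 5. ∎

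## 7. End of the proof

**Proposition 7.** *Let $m>0$, and let $\mathfrak g$ be $\mathfrak{so}(n,1)$, $\mathfrak{sp}(p,q)$ or $\mathfrak f_{4(-20)}$. Then $\pi$ has a holomorphic section $\psi$ over $\widetilde\Xi$ with $\psi(e)=y_0$.*

*Proof.* There is a triple with $H\in\mathfrak a$ such that $\operatorname{ad}H$ has spectrum in $[-2,2]$ and $\omega\cap\mathfrak a$ is the interior of the convex hull of the Weyl orbit of $\frac\pi4H$. In rank one, take a highest-root triple. For $\mathfrak{sp}(p,q)$, take the sum of commuting triples for the long roots $2\varepsilon_i$. Then $H=(1,\dots,1)$, and $\omega\cap\mathfrak a$ is the cube $|\varepsilon_i|<\pi/4$.

Let $C$ be the set of $Y\in\mathfrak p$ for which the real integral curve $t\mapsto y_0\cdot\exp(itY)$ is defined on $[0,1]$. It is open, star-shaped and $\operatorname{Ad}K$-invariant. We claim that $t_0=\sup\{t:tH\in C\}$ is at least $\pi/4$.

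Suppose $t_0<\pi/4$, and choose $r$ with $\sin2t_0<r<1$. Take $Z=Z_0$. By §5.1 and Proposition 3, for large $\tau$ the path
$$X(s)=X_\tau(0,2srY_+),\qquad0\le s\le1,$$
lies in $O_m\cap\mathfrak s$. It starts in $\mathfrak k$.

In the model of Section 3, the pair corresponding to $P(e,X(s))$ is uniformly close to $(sr,\infty)$. So it lies in the crown $\{|z|<1<|w|\}$ of $SU(1,1)$. By (1) for this group,
$$P(e,X(s))=g(s)e^{iY(s)}e^{iT(s)}$$
with continuous factors, and $Y(s)$ is $K$-conjugate to $t(s)H$ for some $0\le t(s)<\pi/4$.

Since $e^{itH}$ corresponds to $(i\tan t,-i\cot t)$, the number $\sin2t(s)$ is the pseudo-hyperbolic distance from $z$ to $1/\bar w$. Thus $t(0)=0$ and, for large $\tau$, $t(1)>t_0$. Let $s_1$ be the first parameter with $t(s_1)=t_0$.

The path $y(s)=g(s)^{-1}j(e,X(s))\cdot\exp(-iT(s))$ starts at $y_0$ and lifts $e^{iY(s)}$. By uniqueness of lifts, $y(s)=y_0\cdot\exp iY(s)$ for $s<s_1$. Conjugating by the compact group $K$, we see that $y_0\cdot\exp(itH)$ has an accumulation point in $\widehat\Omega_m$ as $t\uparrow t_0$. So this integral curve extends beyond $t_0$, a contradiction. The claim follows.

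The map $H_1+iH_2\mapsto e^{H_1}y_0\cdot\exp(iH_2)$ is a holomorphic lift of $\exp$ on the tube $\mathfrak a+i(C\cap\mathfrak a)$. Since $\widehat\Omega_m$ is Stein, Bochner's tube theorem extends it to the convex hull of the tube. So $C\cap\mathfrak a$ is convex, and hence $\omega\subset C$. Using (1), define
$$\psi(ge^{iY}e^{iT})=g\,y_0\cdot\exp(iY)\cdot\exp(iT).$$
This is a continuous section of $\pi$, and is therefore holomorphic. ∎

**Proof of parts 3(a) and 3(c).** Part 3(c) is contained in Proposition 7. In case 3(a), Proposition 6 shows that $P$ maps into the Stein domain $\widetilde\Xi$. Hence so does its extension $\pi$. By the identity theorem $\psi\pi=\mathrm{id}$, so $\widehat\Omega_m=\widetilde\Xi$. ∎

**Proof of part 4.** By part 2, $\Omega_0$ is Stein. Let $m\ne0$ and take a highest-root triple. By (2) there is a first $t_1>0$ with $t_1H\notin O_m$. If $m>0$, then $t_1<\pi/4$, because $(1+m)\cos t-m\sin t/t$ changes sign on $(0,\pi/2)$. By parts 1 and 3(b) and Proposition 7, in every case the path $e^{itH}$, $0\le t\le t_1$, lifts to $\widehat\Omega_m$ starting at $y_0$.

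Suppose $\Omega_m$ is holomorphically convex. As a Riemann domain over a Stein manifold it is then Stein, so $j$ is an isomorphism. The lifted path equals $(e,tH)$ for $t<t_1$. By continuity $(e,t_1H)\in\Omega_m$, a contradiction. ∎

**Corollary 8.** *Outside case 3(c), $\Omega_m$ is holomorphically separable if and only if $P$ is injective on it. It is not holomorphically separable in either of the following cases:*

- *(i) $m>0$ and $\dim\mathfrak g_\gamma=1$;*
- *(ii) $m=-1$ and $\operatorname{rank}G>\operatorname{rank}K$.*

Thus the injectivity found in [HI] for $m<0$ does not hold for all groups.

*Proof.* By the Theorem, the holomorphic functions on $\Omega_m$ are the pullbacks under $P$ of those on a Stein domain in $G^{\mathbb C}$. This gives the first statement.

(i) Take a highest-root triple and put $U=F-E$. We use the following facts about $SL_2(\mathbb R)$, from [HI, Lemma 8.1(v) and its proof]. Let $t_1$ be the first singular parameter on the ray through $H$. Then the strip $\{uU+tH:0\le t<t_1\}$ lies in the maximal domain. Moreover, for $u>0$ there is $t(u)<t_1$, tending to $t_1$ as $u\to0$, such that the two points $P(e,\pm uU+t(u)H)$ lie in one $SL_2(\mathbb R)\times SO(2)$-orbit.

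For $X\in\mathfrak s$, the operator $J_X$ preserves $\mathfrak s$ and $\mathfrak s^\perp$, and on $\mathfrak s$ it is the corresponding operator for $SL_2(\mathbb R)$. On $\mathfrak s^\perp$ the spectrum of $\operatorname{ad}H$ lies in $[-1,1]$. By (2), $J_X|_{\mathfrak s^\perp}$ is invertible for $X$ near the segment $[0,t_1]H$.

So for small $u$ both points $(e,\pm uU+t(u)H)$ lie in $\Omega_m$. They lie in different $SL_2(\mathbb R)\times SO(2)$-orbits, while their images lie in the same one. Hence $P$ is not injective.

(ii) Here $P(g,X)=ge^{iX}$ and $J_X=\sin(\operatorname{ad}X)/\operatorname{ad}X$. Let $\mathfrak h$ be a maximally compact $\theta$-stable Cartan subalgebra. It has no real roots. So the singular points of $\mathfrak h$, where some root takes a value in $\pi\mathbb Z\setminus\{0\}$, form a locally finite union of affine subspaces of codimension two. Their complement is connected, and therefore lies in $O_{-1}$.

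By the rank assumption, $\exp i(\mathfrak h\cap\mathfrak p)$ is a nontrivial compact torus. So $e^{i\Lambda}=e$ for some $0\ne\Lambda\in\mathfrak h\cap\mathfrak p$. For generic $X\in\mathfrak h$, the points $(e,X)$ and $(e,X+\Lambda)$ lie in $\Omega_{-1}$ and have the same image. ∎

The algebras in 3(a) and 3(c) are exactly the non-Hermitian ones whose crown is a Hermitian symmetric domain [BHH]. This suggests that $\widehat\Omega_m=\widetilde\Xi$ also in case 3(c). By Proposition 7, this would follow from the analogue of Proposition 6 for $\mathfrak f_{4(-20)}$, which I have not proved. A full classification of the pairs $(G,m)$ for which $P$ is injective is also left open.
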